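\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\mwk}[2]{K^{\mathrm{MW}}_{#1}(#2)}
\newcommand{\laur}{k[t,t^{-1}]}
\newcommand{\half}{[\tfrac12]}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\diag}{\mathrm{diag}}

\title[Low-dimensional homology of $\mathrm{SL}_2$ of Laurent polynomials]
{A short proof of the fundamental theorem for the low-dimensional homology of $\mathrm{SL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
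\keywords{$K$-theory, group homology}
\subjclass{19G99, 20G10}

\begin{document}

\begin{abstract}
We give a short proof of Hutchinson's theorems on the second and third homology of
$\SL(\laur)$, for $k$ an infinite field, including the description of the isomorphisms by
residue maps. The difference of two conjugate embeddings of $\SL(k)$ splits the homology in
every degree, and in degrees $2$ and $3$ it inverts the residue. The argument works in all
characteristics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a short proof of the two main theorems of K.~Hutchinson's
paper \cite{H}. They are modelled on the decomposition
$K_n(\laur)\cong K_n(k)\oplus K_{n-1}(k)$, in which the first projection is evaluation at
$t=1$ and the second is the residue at $t=0$.

Let $k$ be an infinite field. The first theorem (Theorem \ref{thm:h2} below) states that
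\[
\HH_2(\SL(\laur),\Z)\cong \HH_2(\SL(k),\Z)\oplus \mwk{1}{k},
\]
where the projection to the Milnor-Witt $K$-group is
\[
\Delta_2:\HH_2(\SL(\laur),\Z)\to \HH_2(\SL(k(t)),\Z)\cong\mwk{2}{k(t)}
\xrightarrow{\ \delta_t\ }\mwk{1}{k}.
\]
In \cite[Theorem 4.1]{H} the characteristic is assumed to be different from $2$. We will not
need this assumption.

The second theorem (\cite[Theorem 7.1]{H}, Theorem \ref{thm:h3} below) states that
\[
\HH_3(\SL(\laur),\Z\half)\cong \HH_3(\SL(k),\Z\half)\oplus \RP_1(k)\half,
\]
where the projection $\Delta_3$ to the refined scissors congruence group is
\[
\HH_3(\SL(\laur),\Z\half)\to \HH_3(\SL(k(t)),\Z\half)\to\RP_1(k(t))\half
\xrightarrow{\ \delta_t\ }\RP_1(k)\half.
\]

The proofs in \cite{H} use Knudson's Mayer-Vietoris sequence \cite{K1} to write the unknown
summand as an extension. They then match its two ends with those of a second extension, whose
middle term is $\mwk{1}{k}$ or $\RP_1(k)\half$. The main work is to control the connecting
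homomorphism. In degree $2$ the argument uses Morel's structure theorem for Milnor-Witt
$K$-theory, calculations of Mazzoleni \cite{Maz}, a computation in the bar resolution and a
passage to quadratic extensions. In degree $3$ it uses the exact sequence relating
$\HH_3(\SL(k))$ to the refined Bloch group, and the explicit formula from \cite{H1} for a $d^3$
differential in a spectral sequence.

We avoid all of these steps by mapping in the opposite direction. The inclusion of $\SL(k)$ in
$\SL(\laur)$ and its conjugate by $\diag(t,1)$ agree on the diagonal torus $T$. Their difference
therefore defines a homomorphism
\[
D:\HH_n(\SL(k),T)\to \HH_n(\SL(\laur)),
\]
and by excision $D$ maps isomorphically onto a complement of $\HH_n(\SL(k))$. Over $k(t)$, the
map $D$ turns out to be multiplication by $[t]$ in degree $2$ and by $\an{t}-1$ in degree $3$.
The residues undo these multiplications by their very definition. So there is no extension to
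analyse and no Mayer-Vietoris connecting map to calculate.

Several ingredients have earlier sources. A cycle formed as the difference of a chain and its
conjugate appears in the proof of \cite[Lemma 7.5]{H}, where it serves to check that a square
commutes. The map $D$ is that construction made systematic. The closest later work is that of
Mirzaii and Torres P\'erez \cite{MT}. In a study of relative homology by spectral sequences,
they identify $\HH_2(\SL,T)$ with $K_1^{\mathrm{MW}}$ and $\HH_3(\SL,T)\half$ with
$\RP_1\half$ for a class of rings that includes infinite fields. We do not assume these
identifications, but prove them directly, in a form that makes the residues easy to evaluate.
The action of the Weyl element, which we use in degree $3$, is a standard tool in \cite{H1,MT}.
The symbols $c(a,t)$ which we meet in degree $2$ play a similar role in the work of Morita and
Rehmann \cite{MR} on symplectic $K_2$ of Laurent polynomials.

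Apart from standard homological algebra, we quote only the results of Serre and Knudson from
which \cite{H} also starts (Theorem \ref{thm:knudson}), and the basic material on the groups and
maps in the statements (sections \ref{sec:mwk} and \ref{sec:scg}).

\subsection{Preliminaries and notation}
For a group $H$, let $C_\bullet(H)$ be the normalized bar complex with integer coefficients. We
write its generators as $(g_1|\cdots|g_n)$. Such a generator is zero if some $g_i=1$, and
$\partial(g|g')=(g)+(g')-(gg')$. For a subgroup $H'$, the homology of
$C_\bullet(H,H'):=C_\bullet(H)/C_\bullet(H')$ is denoted $\HH_\bullet(H,H')$. Integer
coefficients are omitted from now on. We put $M\half=M\otimes\Z\half$, so that
$\HH_n(H,\Z\half)=\HH_n(H)\half$.

Throughout, $k$ is an infinite field and
\[
K=k(t),\qquad S=\SL(k),\qquad G=\SL(\laur).
\]
We let $T\subset B\subset S$ be the diagonal and upper triangular subgroups, and we put
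\[
A=\begin{bmatrix}t&0\\0&1\end{bmatrix},\qquad w=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
Define $j,j':S\to G\subset\SL(K)$ by $j(g)=g$ and $j'(g)=AgA^{-1}$. Let $\ev:G\to S$ be
evaluation at $t=1$. Then $\ev\circ j=\ev\circ j'=\mathrm{Id}_S$.

\section{The amalgam and the difference map}\label{sec:diff}

Let $G_1=\SL(k[t])$, $G_2=AG_1A^{-1}$ and $\Gamma=G_1\cap G_2$.

\begin{thm}[Serre, Knudson]\label{thm:knudson}\
\begin{enumerate}
\item $G$ is the amalgamated product $G_1\star_\Gamma G_2$.
\item The inclusions $S\to G_1$, $T\to\Gamma$ and $T\to B$ induce isomorphisms on integral
homology.
\end{enumerate}
\end{thm}

See \cite[II.1.4]{Se} and \cite{K1} for (1), and \cite[Theorems 4.3.1 and 4.4.1]{K2} for (2).
Our $\Gamma$ consists of the matrices in $G_1$ that are lower triangular modulo $t$.
Conjugation by $w$ gives the more usual upper triangular version.

Since $j$ and $j'$ agree on $T$, the chain map $j'_*-j_*$ vanishes on $C_\bullet(T)$. It thus
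induces a chain map
\[
D=j'_*-j_*:C_\bullet(S,T)\to C_\bullet(G).
\]

\begin{prop}\label{prop:split}
For every $n$, the map $(j_*,D):\HH_n(S)\oplus\HH_n(S,T)\to\HH_n(G)$ is an isomorphism.
\end{prop}

\begin{proof}
Since $j(S)\subset G_1$, the composite of $D$ with $\HH_n(G)\to\HH_n(G,G_1)$ is
\[
\HH_n(S,T)\xrightarrow{\ j'_*\ }\HH_n(G_2,\Gamma)\longrightarrow\HH_n(G,G_1).
\]
The first arrow is an isomorphism by Theorem \ref{thm:knudson}(2) and the five lemma. The
second is an isomorphism by excision, because $BG\simeq BG_1\cup_{B\Gamma}BG_2$ by Theorem
\ref{thm:knudson}(1) (see \cite[II.7]{Br}). So $D$ splits the long exact sequence of the pair
$(G,G_1)$. Finally, $j_*$ identifies $\HH_n(S)$ with $\HH_n(G_1)$.
\end{proof}

Since $\ev_*j_*=\mathrm{Id}$ and $\ev_*D=0$, we obtain:

\begin{cor}\label{cor:crit}
Let $\Delta:\HH_n(G)\to M$ be a homomorphism such that $\Delta j_*=0$ and $\Delta D$ is an
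isomorphism. Then $(\ev_*,\Delta):\HH_n(G)\to\HH_n(S)\oplus M$ is an isomorphism. The same
holds with coefficients in $\Z\half$.
\end{cor}

\section{Milnor-Witt $K$-theory and the Steinberg group}\label{sec:mwk}

Let $F$ be an infinite field. The graded ring $\mwk{\bullet}{F}$ is generated by symbols $[a]$
of degree $1$, for $a\in F^\times$, and a central element $\eta$ of degree $-1$. Its relators are
\begin{equation}\label{eq:mw}
[ab]-[a]-[b]-\eta[a][b],\qquad [a][1-a]\quad(a\neq1),\qquad \eta h,
\end{equation}
where $h=2+\eta[-1]$. By the first of these, $\mwk{1}{F}$ is additively generated by the $[a]$,
and $\mwk{2}{F}$ by the $[a][b]$. The element $h$ is central in $\mwk{\bullet}{F}$, and
\begin{equation}\label{eq:comm}
h[a][b]=[a][b]-[b][a]
\end{equation}
(see \cite[\S3.1]{Mor} or \cite[Lemma 2.7]{HT}).

Morel's residue homomorphism $\delta_t:\mwk{2}{K}\to\mwk{1}{k}$ \cite[\S3.2]{Mor}, normalized
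as in \cite{H} with the uniformizer on the right, satisfies
\begin{equation}\label{eq:res2}
\delta_t([a][b])=0,\qquad \delta_t([a][t])=[a]\qquad\text{for }a,b\in k^\times.
\end{equation}

The rank one Steinberg group $\St(F)$ has generators $x_+(r)$, $x_-(r)$, for $r\in F$, and
relations
\[
x_\pm(r)x_\pm(r')=x_\pm(r+r'),\qquad w_\pm(a)x_\pm(r)w_\pm(a)^{-1}=x_\mp(-a^{-2}r),
\]
where $w_\pm(a)=x_\pm(a)x_\mp(-a^{-1})x_\pm(a)$ for $a\in F^\times$. Sending $x_+(r)$ and
$x_-(r)$ to the upper and lower elementary matrices defines a surjection $\St(F)\to\SL(F)$,
$x\mapsto\bar x$. Let $N$ be its kernel. Put
\[
s(a)=w_+(a)w_+(1)^{-1},\qquad c(a,b)=s(a)s(b)s(ab)^{-1}.
\]
The element $s(a)$ lifts $\diag(a,a^{-1})$, so that $c(a,b)\in N$.

\begin{thm}[Steinberg, Matsumoto, Moore, Suslin]\label{thm:mm}
The group $\St(F)$ is the universal central extension of $\SL(F)$, and there is an isomorphism
$N\cong\mwk{2}{F}$ sending $c(a,b)$ to $[a][b]$.
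\end{thm}

See \cite[\S7]{St} for universality and for the Matsumoto-Moore presentation of $N$. The
comparison with $\mwk{2}{F}$ goes back to \cite{Su}, and is \cite[Theorem 2.5]{HT} in this form.

By universality, $\HH_1(\St(F))=\HH_2(\St(F))=0$ and $\HH_2(\SL(F))\cong N$. Explicitly,
choose a section $g\mapsto\hat g$ with $\hat1=1$, and evaluate on $2$-cycles the cocycle
$f(g|g')=\hat g\,\widehat{g'}\,(\widehat{gg'})^{-1}$. This gives the identification
$\HH_2(\SL(F))=\mwk{2}{F}$ in the definition of $\Delta_2$. It is natural in $F$.

\section{The second homology}\label{sec:h2}

\begin{thm}\label{thm:h2}
For every infinite field $k$, the natural map
\[
(\ev_*,\Delta_2):\HH_2(\SL(\laur))\to\HH_2(\SL(k))\oplus\mwk{1}{k}
\]
is an isomorphism.
\end{thm}

We first use the Steinberg group to produce relative cycles. Since $\St(F)$ has trivial $\HH_1$
and $\HH_2$, for each $x\in\St(F)$ the $1$-chain $(x)$ bounds a $2$-chain of $\St(F)$, and this
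$2$-chain is unique modulo boundaries. Let
\[
u(x)\in C_2(\SL(F))/\partial C_3(\SL(F))
\]
be its image, so that $\partial u(x)=(\bar x)$. By uniqueness, $u$ is natural for homomorphisms
of the central extensions $\St(F)\to\SL(F)$.

\begin{lem}\label{lem:u}
We have $u(xy)=u(x)+u(y)-(\bar x|\bar y)$ and $u(c(a,b))=-[a][b]$.
\end{lem}

\begin{proof}
The first formula follows from $(xy)=(x)+(y)-\partial(x|y)$. For the second, write each
$x\in\St(F)$ as $\kappa(x)\hat{\bar x}$ with $\kappa(x)\in N$. In additive notation,
\[
f(\bar x|\bar y)=\kappa(xy)-\kappa(x)-\kappa(y)=-\kappa(\partial(x|y)).
\]
Hence $f(u(x))=-\kappa(x)$ for all $x$. If $x\in N$, then $u(x)$ is a cycle and $\kappa(x)=x$.
\end{proof}

For $a\in k^\times$, the boundary of $u(s(a))$ lies in $C_1(T)$. So $u(s(a))$ defines a class
$e(a)\in\HH_2(S,T)$.

\begin{prop}\label{prop:psi}
There is a surjective homomorphism $\psi:\mwk{1}{k}\to\HH_2(S,T)$ with $\psi([a])=e(a)$.
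\end{prop}

\begin{proof}
Let $i:\mwk{2}{k}=\HH_2(S)\to\HH_2(S,T)$ be the natural map. Applying Lemma \ref{lem:u} to
$s(a)s(b)=c(a,b)s(ab)$ gives
\begin{equation}\label{eq:e}
e(ab)=e(a)+e(b)+i([a][b]).
\end{equation}
In particular $i([a][b])$ is symmetric in $a$ and $b$, so $i(h[a][b])=0$ by \eqref{eq:comm}.

Let $R$ be the free graded $\Z[\eta]$-algebra on the symbols $[a]$, and let $J$ be the ideal
generated by \eqref{eq:mw}. We have $R_1=\big(\bigoplus_a\Z\cdot[a]\big)\oplus\eta R_2$. Define
$\psi$ on $R_1$ by $\psi([a])=e(a)$ and $\psi(\eta y)=i(y\bmod J_2)$.

The group $J_1$ is spanned by the products $\eta^m prq$ of degree $1$, where $r$ is a relator
and $p,q$ are words in the symbols $[a]$. If $m\geq1$, such a product lies in $\eta J_2$ and
$\psi$ kills it. If $m=0$, then counting degrees leaves two cases. Either the product is a
relator of the first kind, and $\psi$ kills it by \eqref{eq:e}. Or $r=\eta h$ and $pq=[a][b]$,
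and $\psi$ sends it to $i(h[a][b])=0$. So $\psi$ is defined on $R_1/J_1=\mwk{1}{k}$.

Now consider the exact sequence $\HH_2(S)\to\HH_2(S,T)\to\HH_1(T)=T$. The image of $\psi$
contains the image of $i$, and it maps onto $T$ because $e(a)\mapsto\diag(a,a^{-1})$. Hence
$\psi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h2}]
The maps $j$ and $j'$ lift to homomorphisms $\tilde\jmath,\tilde\jmath':\St(k)\to\St(K)$, given
by $\tilde\jmath(x_\pm(r))=x_\pm(r)$ and $\tilde\jmath'(x_\pm(r))=x_\pm(t^{\pm1}r)$. For
$a\in k^\times$ we have
\[
\tilde\jmath'(s(a))=w_+(at)w_+(t)^{-1}=s(at)s(t)^{-1},
\quad\text{and so}\quad
\tilde\jmath(s(a))=c(a,t)\,\tilde\jmath'(s(a)).
\]
Applying $u$ and Lemma \ref{lem:u}, we find that the image of $D(e(a))$ in $\HH_2(\SL(K))$ is
\[
j'_*u(s(a))-j_*u(s(a))=[a][t].
\]
By \eqref{eq:res2}, it follows that $\Delta_2D\psi$ is the identity of $\mwk{1}{k}$. Thus the
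surjection $\psi$ is an isomorphism, with inverse $\Delta_2D$. Also $\Delta_2j_*=0$ by
\eqref{eq:res2}, and Corollary \ref{cor:crit} applies.
\end{proof}

\section{Refined scissors congruence groups}\label{sec:scg}

Here we recall the two maps from which $\Delta_3$ is built.

\subsection{The group $\RP_1(F)$}
Let $F$ be an infinite field, let $\Lambda_F=\Z[F^\times/(F^\times)^2]$, and write $\an{a}$ for
the square class of $a$. The $\Lambda_F$-module $\RP(F)$ has generators $[x]$, for
$x\in F\setminus\{0,1\}$, and relators
\[
[x]-[y]+\an{x}\left[\frac{y}{x}\right]-\an{x^{-1}-1}\left[\frac{1-x^{-1}}{1-y^{-1}}\right]
+\an{1-x}\left[\frac{1-x}{1-y}\right]\qquad(x\neq y).
\]
The submodule $\RP_1(F)$ is the kernel of $\lambda_1:\RP(F)\to\Lambda_F$,
$[x]\mapsto(\an{x}-1)(\an{1-x}-1)$.

This presentation comes from configurations of points. Let $L_q$ be the free abelian group on
the $(q+1)$-tuples of distinct points of $\mathbb{P}^1(F)$, with the simplicial differential
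$d$. Since $F$ is infinite, $L_\bullet$ is a resolution of $\Z$. It breaks into short exact
sequences of $\SL(F)$-modules
\begin{equation}\label{eq:ses}
0\to Z_q\to L_q\xrightarrow{\ d\ } Z_{q-1}\to0\qquad(q\geq0,\ Z_{-1}=\Z).
\end{equation}
The orbits of triples, quadruples and quintuples are represented by $(0,\infty,a)$,
$(0,\infty,a,ax)$ and $(0,\infty,a,ax,ay)$, with $a$ taken modulo squares. The boundaries of
the quintuples give the relators above. This yields identifications
\begin{align*}
\HH_0(\SL(F),L_2)&=\Lambda_F,& (0,\infty,a)&\leftrightarrow\an{a},\\
\HH_0(\SL(F),Z_2)&=\RP(F),& d(0,\infty,a,ax)&\leftrightarrow\an{a}[x],
\end{align*}
under which the inclusion $Z_2\subset L_2$ induces $-\lambda_1$ (see \cite{H1} or
\cite[\S2]{MT}). The connecting maps of \eqref{eq:ses} therefore give homomorphisms
\begin{equation}\label{eq:conn}
\HH_3(\SL(F))\xrightarrow{\ \beta_0\ }\HH_2(\SL(F),Z_0)\xrightarrow{\ \beta_1\ }
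\HH_1(\SL(F),Z_1)\xrightarrow{\ \beta_2\ }\RP_1(F),
\end{equation}
with $\beta_2$ surjective. Their composite is the map used to define $\Delta_3$. In \cite{H} it
is described as the edge homomorphism of the hyperhomology of $L_\bullet$, which is the same
map up to a universal sign.

\subsection{The residue}
Let $\widetilde{\RP}(k)$ be the quotient of $\RP(k)$ by the submodule generated by the elements
$[x]+\an{-1}[x^{-1}]$. The $t$-adic valuation gives a $\Lambda_K$-linear specialization map
\[
\RP(K)\to\widetilde{\RP}(k)\oplus\an{t}\,\widetilde{\RP}(k),
\]
which on elements coming from $\RP(k)$ is the quotient map to the first summand
\cite[Theorem 4.9]{H2}. Its second component carries $\RP_1(K)$ into the image of
$\RP_1(k)\to\widetilde{\RP}(k)$, and the kernel of the latter map is killed by $4$
(\cite[Lemma 3.3]{H2}, \cite[\S2.2]{HMM}). After inverting $2$, the second component thus
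defines the residue $\delta_t:\RP_1(K)\half\to\RP_1(k)\half$. By construction,
\begin{equation}\label{eq:res3}
\delta_t(y_K)=0,\qquad\delta_t(\an{t}y_K)=y\qquad\text{for }y\in\RP_1(k)\half,
\end{equation}
where $y_K$ denotes the image of $y$ in $\RP_1(K)\half$.

\section{The third homology}\label{sec:h3}

\begin{thm}\label{thm:h3}
For every infinite field $k$, the natural map
\[
(\ev_*,\Delta_3):\HH_3(\SL(\laur))\half\to\HH_3(\SL(k))\half\oplus\RP_1(k)\half
\]
is an isomorphism.
\end{thm}

Let $T_F\subset B_F$ be the diagonal and upper triangular subgroups of $\SL(F)$. As $B_F$ is the
stabilizer of $\infty$, we have $L_0=\Z[\SL(F)/B_F]$. By Shapiro's lemma and the five lemma,
$\beta_0$ factors through the standard isomorphism
\begin{equation}\label{eq:shapiro}
\HH_3(\SL(F),B_F)\cong\HH_2(\SL(F),Z_0).
\end{equation}
This sends a relative cycle $z$ to $\partial\tilde z-(\partial z)\otimes(\infty)$, where
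$\tilde z$ is any lift of $z$ to a chain with coefficients in $L_0$. Hence \eqref{eq:conn} is
the natural map to $\HH_3(\SL(F),T_F)$ followed by
\[
\rho_F:\HH_3(\SL(F),T_F)\to\HH_3(\SL(F),B_F)\cong\HH_2(\SL(F),Z_0)
\xrightarrow{\ \beta_2\beta_1\ }\RP_1(F).
\]

\begin{prop}\label{prop:rho}
The map $\rho_k:\HH_3(S,T)\half\to\RP_1(k)\half$ is an isomorphism.
\end{prop}

\begin{proof}
We invert $2$ throughout. The first arrow in $\rho_k$ is an isomorphism by Theorem
\ref{thm:knudson}(2). The stabilizer of a triple of distinct points is $\{\pm1\}$, so
$\HH_1(S,L_2)=0$ and $\beta_2$ is an isomorphism. It remains to treat $\beta_1$, which lies in
the exact sequence
\[
\HH_2(S,L_1)\xrightarrow{d_*}\HH_2(S,Z_0)\xrightarrow{\beta_1}\HH_1(S,Z_1)\to
\HH_1(S,L_1)\xrightarrow{d_*}\HH_1(S,Z_0).
\]
We show that the first $d_*$ is zero and that the second is injective.

The group $S$ is transitive on pairs of distinct points, and $(\infty,0)$ has stabilizer $T$.
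Thus $\HH_q(S,L_1)=\HH_q(T)$. Let $\tau$ be the automorphism $(x,y)\mapsto(y,x)$ of the
$S$-module $L_1$. Since $\tau(\infty,0)=w\cdot(\infty,0)$, it acts on $\HH_q(T)$ through
conjugation by $w$, which is inversion on $T$. So $\tau_*=-1$ on $\HH_1(T)$, and $\tau_*=1$ on
$\HH_2(T)=\bigwedge^2\HH_1(T)$.

In degree $2$, the identity $d\tau=-d$ now gives $d_*=-d_*$, and so $d_*=0$.

For degree $1$, write $d:L_1\to L_0$ as $p\tau-p$, where $p(x,y)=(x)$. The composite
$\HH_1(S,L_1)\to\HH_1(S,Z_0)\to\HH_1(S,L_0)$ is then $-2p_*$. But $p_*$ is the map
$\HH_1(T)\to\HH_1(B)$ induced by inclusion, which is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h3}]
The maps $x\mapsto x$ and $x\mapsto tx$ from $\mathbb{P}^1(k)$ to $\mathbb{P}^1(K)$ are
equivariant for $j$ and $j'$ respectively, and both fix $\infty$. They are therefore compatible
with \eqref{eq:ses} and \eqref{eq:shapiro}. The first induces $y\mapsto y_K$ on $\RP$. The second
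sends $(0,\infty,a,ax)$ to $(0,\infty,ta,tax)$, and so induces $y\mapsto\an{t}y_K$. Hence, for
$z\in\HH_3(S,T)\half$,
\[
\rho_K(j_*z)=\rho_k(z)_K,\qquad\rho_K(j'_*z)=\an{t}\rho_k(z)_K.
\]
The first formula and \eqref{eq:res3} show that $\Delta_3j_*=0$ on $\HH_3(S)\half$. The image of
$Dz$ in $\HH_3(\SL(K),T_K)\half$ is $j'_*z-j_*z$, so
\[
\Delta_3(Dz)=\delta_t\big((\an{t}-1)\rho_k(z)_K\big)=\rho_k(z).
\]
Thus $\Delta_3D$ is an isomorphism by Proposition \ref{prop:rho}, and Corollary \ref{cor:crit}
applies.
\end{proof}

\section{A consequence and a special case}

The isomorphism \eqref{eq:shapiro} has an analogue in every degree, so Proposition
\ref{prop:split} can be restated in terms of the Steinberg module
$Z_0=\ker(\Z[\mathbb{P}^1(k)]\to\Z)$.

\begin{cor}
For every infinite field $k$ and every $n\geq1$ there is a natural isomorphism
\[
\HH_n(\SL(\laur))\cong\HH_n(\SL(k))\oplus\HH_{n-1}(\SL(k),Z_0).
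\]
\end{cor}

\begin{exa}
Let $k$ be an infinite perfect field of characteristic $2$, a case not covered by
\cite[Theorem 4.1]{H}. Every unit of $k$ is a square, so Milnor-Witt and Milnor $K$-theory agree
in positive degrees \cite[\S3.1]{Mor}. Theorem \ref{thm:h2} gives
\[
\HH_2(\SL(\laur))\cong K_2(k)\oplus k^\times.
\]
\end{exa}

\begin{thebibliography}{99}

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer,
1982.

\bibitem{H1} K.~Hutchinson, A Bloch-Wigner complex for $\mathrm{SL}_2$, \emph{J. K-Theory} 12
(2013), 15--68.

\bibitem{H2} K.~Hutchinson, A refined Bloch group and the third homology of $\mathrm{SL}_2$ of a
field, \emph{J. Pure Appl. Algebra} 217 (2013), 2003--2035.

\bibitem{H} K.~Hutchinson, Low-dimensional homology of $\mathrm{SL}_2(k[t,t^{-1}])$,
arXiv:1404.5896 (April 2014).

\bibitem{HMM} K.~Hutchinson, B.~Mirzaii and F.~Y. Mokari, The homology of $\mathrm{SL}_2$ of
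discrete valuation rings, \emph{Adv. Math.} 402 (2022); arXiv:2007.11159.

\bibitem{HT} K.~Hutchinson and L.~Tao, A note on Milnor-Witt $K$-theory and a theorem of Suslin,
\emph{Comm. Algebra} 36 (2008), 2710--2718.

\bibitem{K1} K.~P. Knudson, The homology of $\mathrm{SL}_2(F[t,t^{-1}])$, \emph{J. Algebra} 180
(1996), 87--101.

\bibitem{K2} K.~P. Knudson, \emph{Homology of linear groups}, Progress in Math. 193,
Birkh\"auser, 2001.

\bibitem{Maz} A.~Mazzoleni, A new proof of a theorem of Suslin, \emph{$K$-Theory} 35 (2005),
199--211.

\bibitem{MT} B.~Mirzaii and E.~Torres P\'erez, A refined scissors congruence group and the third
homology of $\mathrm{SL}_2$, \emph{J. Pure Appl. Algebra} 228 (2024); arXiv:2307.08872.

\bibitem{Mor} F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in
Math. 2052, Springer, 2012.

\bibitem{MR} J.~Morita and U.~Rehmann, Symplectic $K_2$ of Laurent polynomials, associated
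Kac-Moody groups and Witt rings, \emph{Math. Z.} 206 (1991), 57--66.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Su} A.~A. Suslin, Torsion in $K_2$ of fields, \emph{$K$-Theory} 1 (1987), 5--29.

\end{thebibliography}

\end{document}
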